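\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\let\<\langle
\let\>\rangle
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ii}{\mathrm i}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\g}{\mathfrak g}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\tM}{\widetilde M}
\newcommand{\hM}{\widehat M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Totally umbilical submanifolds and Killing spinors]{Totally umbilical submanifolds of \texorpdfstring{$\Spinc$}{Spinc} manifolds with Killing spinors: the optimal codimension}
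\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs $(m,k)$ such that every totally umbilical submanifold of dimension $m$ and codimension $k$ of a $\Spinc$ manifold with a parallel, real or imaginary Killing spinor has parallel mean curvature vector. For every other pair we construct an example in which the length of this vector is not constant. For non-parallel real Killing spinors and $m\geq5$ the condition is $k\leq m$. This extends a theorem of Gro\ss e and Nakad on hypersurfaces, and corrects it in ambient dimension $3$. As an application, we describe the totally umbilical submanifolds of dimension at least $3$ and of more than half the dimension of a Sasakian manifold.
\end{abstract}

\maketitle

\section{Introduction}

A submanifold $M^m$, $m\geq2$, of a Riemannian manifold $\tM^{m+k}$ is totally umbilical if its second fundamental form is $\<\cdot,\cdot\>H$, where $H$ is the mean curvature vector. In a space form the Codazzi equation then forces $H$ to be parallel in the normal bundle. The same holds for hypersurfaces of Einstein manifolds \cite{Kow} and of K\"ahler manifolds of real dimension at least $6$ \cite{Chen}.\medskip

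A common framework for K\"ahler, Sasakian and several Einstein geometries is given by $\Spinc$ manifolds with an \emph{$\alpha$-Killing spinor}, that is, a non-trivial solution of
\begin{equation}\label{killing}
\widetilde\nabla_X\psi=\alpha X\cdot\psi .
\end{equation}
The constant $\alpha$ is real or purely imaginary. The complete manifolds of this kind were described by Moroianu \cite{Mor} and by Gro\ss e and Nakad \cite{GN15}, following the work of B\"ar \cite{Bar} and Baum \cite{Baum} on $\Spin$ manifolds. They need not be Einstein. Nevertheless:

\begin{thm}[Gro\ss e--Nakad \cite{GN}]\label{thmGN}
Let $\tM^{m+1}$ carry an $\alpha$-Killing spinor, where $m\geq4$ if $\alpha\in\R$ and $m\geq3$ otherwise. Then the mean curvature of a totally umbilical hypersurface of $\tM$ is locally constant.
\end{thm}

The statement in \cite[Thm.~1.2]{GN} also includes $m=2$ for imaginary $\alpha$, but Example~\ref{ex-conf} below shows that this case has to be removed. Related work concerns extrinsic hyperspheres in manifolds with special holonomy \cite{JMS}, particular product spaces \cite{ST,MT,DSSV}, and submanifolds subject to CR-type conditions \cite{HA}.\medskip

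In codimension $k\geq2$ the derivative of $H$ is no longer a component of the Ricci tensor. We find exactly how far Theorem~\ref{thmGN} extends. Define $\kappa(m,\alpha)$ by the table
\[
\begin{array}{l|ccccc}
 & m=2 & m=3 & m=4 & m\geq5\text{ odd} & m\geq 6\text{ even}\\ \hline
\alpha=0 & 0&0&1&2&1\\
\alpha\in\ii\R\setminus\{0\} & 0&1&2&3&2\\
\alpha\in\R\setminus\{0\} & 0&2&2&m&m
\end{array}
\]
Our main result is local; no completeness is assumed.

\begin{thm}\label{main}
Let $m\geq2$, $k\geq1$ and $\alpha\in\R\cup\ii\R$.
\begin{enumerate}[(i)]
\item If $k\leq\kappa(m,\alpha)$, then every totally umbilical submanifold $M^m$ of a Riemannian $\Spinc$ manifold $\tM^{m+k}$ with an $\alpha$-Killing spinor satisfies $\nabla^\perp H=0$.
\item If $k>\kappa(m,\alpha)$, then there is such a pair $M^m\subset\tM^{m+k}$ with $M$ connected and $|H|$ non-constant.
\end{enumerate}
\end{thm}

Thus the three types of Killing spinors, which behave almost alike for hypersurfaces, differ greatly in higher codimension. Even for $k=1$ there is a new case: non-parallel real Killing spinors in dimension $4$. The four-dimensional counterexample in \cite{GN} has a parallel spinor.\medskip

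For Sasakian manifolds the restriction at $m=4$ disappears.

\begin{thm}\label{sasaki}
Let $M^m$ be a connected totally umbilical submanifold of a Sasakian manifold $\tM^{2l+1}$, with $m\geq3$ and $m>l$. Then $\nabla^\perp H=0$. If $(M,g)$ is complete, then $(1+|H|^2)g$ is Sasakian or has constant curvature $1$. The first assertion fails for $(m,l)=(2,1)$ and for every $m=l\geq2$, even for Sasakian metrics on spheres.
\end{thm}

For hypersurfaces, the first assertion is in \cite{GN} and the second goes back to Watanabe \cite{Wat}. Once $H$ is known to be parallel, the second assertion is a variant of the description of extrinsic spheres in K\"ahler manifolds in \cite{YNK}. The paper \cite{HA} refers to earlier work of its authors on totally umbilical submanifolds of Sasakian manifolds, which we have not been able to consult.\medskip

The proof in \cite{GN} differentiates forms built from $\psi$. We argue instead with the curvature tensor at a point. The spinor splits it into complex and exceptional pieces (Section~\ref{prelim}), and we compare this splitting with the Codazzi equation (Section~\ref{algebra}). For real $\alpha\neq0$ the complex pieces come with contact-type forms, which account for the large range $k\leq m$ (Section~\ref{proof}). Section~\ref{examples} contains the examples, and Section~\ref{spheres} the proof of Theorem~\ref{sasaki}.

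\section{Preliminaries}\label{prelim}

Throughout, $n=m+k$, the manifold $\tM$ is connected, and vectors are identified with $1$-forms. We put $(X\wedge Y)Z=\<Y,Z\>X-\<X,Z\>Y$, so that the unit sphere has curvature tensor $X\wedge Y$.\medskip

\textbf{The modified curvature tensor:} If $\psi$ solves \eqref{killing}, set
\[
R(X,Y)=\widetilde R(X,Y)-4\alpha^2X\wedge Y .
\]
The spinor $\psi$ has no zeros, being parallel for a connection. Differentiating \eqref{killing} shows that $R(X,Y)$, acting by the spin representation, multiplies $\psi$ by $-\frac\ii2\Omega(X,Y)$, where $\ii\Omega$ is the curvature of the auxiliary line bundle. Hence $R(X,Y)$ preserves the line $\CC\psi$.

If $M$ is totally umbilical and $BX=\nabla^\perp_XH$, the Codazzi equation reads
\begin{equation}\label{codazzi}
R(X,Y)Z=R^T(X,Y)Z+B(X\wedge Y)Z\qquad(X,Y,Z\in T),
\end{equation}
where $T=T_xM$ and the tangential part $R^T$ is an algebraic curvature tensor on $T$.\medskip

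\textbf{Cones and warped products:} Rescaling the metric changes $|\alpha|$. The sign of $\alpha$ is changed by reversing the orientation ($n$ odd) or by passing to $\psi^+-\psi^-$ ($n$ even). So only the type of $\alpha$ matters. We use the following facts from \cite{Bar,Mor,Baum,GN15}. Killing spinors with $\alpha=\pm\frac12$ correspond to parallel spinors on the cone $\hM=(\R_+\times\tM,dr^2+r^2\widetilde g)$. K\"ahler manifolds carry parallel $\Spinc$ spinors, and Sasakian manifolds carry real $\Spinc$ Killing spinors. If $g_0$ admits a parallel $\Spinc$ spinor, then $dt^2+e^{2t}g_0$ admits an imaginary Killing spinor.\medskip

\textbf{Splitting of curvature tensors:} Let $R$ be an algebraic curvature tensor on a Euclidean space $V$. A \emph{factor} is a subspace $W$ invariant under all $R(X,Y)$. If $\pi$ is the orthogonal projection onto $W$, the curvature symmetries give
\begin{equation}\label{factor}
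\pi R(X,Y)=R(X,Y)\pi=R(\pi X,\pi Y).
\end{equation}
A vector is \emph{null} if all $R(X,Y)$ annihilate it; one-dimensional factors are called \emph{null lines}. A factor is \emph{complex} if it has an orthogonal complex structure commuting with all $R(X,Y)$. It is \emph{exceptional} if it has dimension $6$, $7$ or $8$ and all $R(X,Y)|_W$ lie in a fixed standard copy of $\su(3)$, $\g_2$ or $\mathfrak{spin}(7)$, respectively. An \emph{admissible splitting} is an orthogonal decomposition of $V$ into null lines, complex factors and exceptional factors.

For $\mathfrak h\subset\mathfrak{so}(V)$, let $\mathcal K(\mathfrak h)$ be the space of algebraic curvature tensors with values in $\mathfrak h$. The next lemma is the algebraic form of the classification in \cite{Mor}.

\begin{lemma}\label{berger}
Let the Lie algebra $\mathfrak h\subset\mathfrak{so}(V)$ preserve a complex line of spinors. Let $\g\subset\mathfrak h$ be the ideal spanned by the values of the elements of $\mathcal K(\mathfrak h)$, and let $V=\bigoplus V_j$ be an orthogonal decomposition into $\g$-irreducible subspaces. Then each $V_j$ is a line, or has a $\g$-invariant orthogonal complex structure, or $\g$ acts on it as $\g_2$ on $\R^7$ or as $\mathfrak{spin}(7)$ on $\R^8$.
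\end{lemma}

\begin{proof}
By \eqref{factor}, $\g=\bigoplus\g_j$ with $\g_j\subset\mathfrak{so}(V_j)$, and $\g_j$ is spanned by the values of $\mathcal K(\g_j)$. Let $\g_j\neq0$. If it has a centre, Schur's lemma provides the complex structure. Otherwise it is semisimple and annihilates the spinor line. The Ricci identity then shows that all elements of $\mathcal K(\g_j)$ are Ricci-flat.

By Simons' theorem \cite{Sim}, if an irreducible compact connected subgroup of $SO(V_j)$ is not transitive on the unit sphere, then each non-zero curvature tensor with values in its Lie algebra is that of an irreducible symmetric space. Such a tensor is not Ricci-flat, so $\g_j$ is transitive. In the list of transitive algebras \cite[7.13]{Besse}, those not contained in a unitary algebra are $\mathfrak{so}(V_j)$, $\mathfrak{sp}(l)\oplus\mathfrak{sp}(1)$, $\mathfrak{spin}(9)$, $\g_2$ and $\mathfrak{spin}(7)$. The first three are excluded by the curvature tensors of the sphere, of $\HH P^l$ and of the Cayley plane.
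\end{proof}

\section{The Codazzi equation and the factors of the curvature tensor}\label{algebra}

This section is linear algebra. We fix an algebraic curvature tensor $R$ on $V$, a subspace $T$ of dimension $m\geq3$, and a linear map $B\colon T\to T^\perp$ satisfying \eqref{codazzi}. For a factor $V_j$ with projection $\pi_j$ we write
\[
n_j=\dim V_j,\qquad d_j=\dim\pi_jT .
\]

\begin{lemma}\label{lemC}
Let $W$ be a factor with projection $\pi$, and assume that $K=T\cap W^\perp\neq0$. Put $L=T\cap K^\perp$. There is a symmetric endomorphism $C$ of $L$ such that $\pi B=0$ on $K$ and $\pi B=\pi C$ on $L$. If $U\in L$ and $CU=\eps U$, then
\begin{equation}\label{RXU}
R(X,U)Z=(B-\eps)(X\wedge U)Z\qquad(X\in K,\ Z\in T).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{factor}, $\pi R(X,Y)Z=0$ as soon as one of $X,Y,Z\in T$ lies in $K$. The vectors $(X\wedge Y)Z$ with $X\in K$ span $T$, so \eqref{codazzi} gives $\pi BT\subset\pi T$. Hence $\pi B=\pi C$ for a unique $C\colon T\to L$, and
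\begin{equation}\label{star}
\<R^T(X,Y)Z,U\>=-\<C(X\wedge Y)Z,U\>
\end{equation}
whenever $U\in L$ and one of $X,Y,Z$ lies in $K$. Taking $Z\in K$ and using the pair symmetry, we get $R^T(Z,U)=-Z\wedge C^*U$. For $U'\in L$, compute $\<R^T(Z,U)Y,U'\>$ from this formula and from \eqref{star}:
\[
\<Z,Y\>\<U,CU'\>=\<Z,Y\>\<CU,U'\>-\<U,Y\>\<CZ,U'\>.
\]
The choice $Y=U$ gives $C|_K=0$, and $Y=Z$ gives the symmetry of $C|_L$. For an eigenvector $U$ we thus have $R^T(Z,U)=-\eps Z\wedge U$, which proves \eqref{RXU}.
\end{proof}

In particular $\pi B=0$ if $W\perp T$. For a unit eigenvector $U\in L$ with eigenvalue $\eps$ we put
\[
B_U=B-\eps\colon T\to V,\qquad T_U=K\oplus\R U .
\]
If $L\neq0$, the spaces $T_U$ span $T$. If $B_U$ vanishes on $T_U$, then so does $B$, because $B$ takes values in $T^\perp$.

\begin{lemma}\label{lemmu}
Let $K$ and $U$ be as above and let $V_j$ be any factor.
\begin{enumerate}[(i)]
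\item There is $\mu_j\in\R$ with $\<\pi_jB_UX,Z\>=\mu_j\<X,Z\>$ for all $X\in T_U$, $Z\in T$. If $\mu_j\neq0$, then $\pi_j$ is injective on $T_U$. For an orthogonal decomposition of $V$ into factors, $\sum\mu_j=-\eps$.
\item Let $V_j$ be exceptional. If $d_j\geq n_j-1$, or if $d_j=n_j-2$ and $\dim K\geq2$, then $\pi_jB_U=0$ on $T_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\pi_jR(X,U)$ is skew-symmetric, \eqref{RXU} gives
\[
\<U,Z\>\<\pi_jB_UX,Z\>=\<X,Z\>\<\pi_jB_UU,Z\>\qquad(X\in K,\ Z\in T).
\]
For $X\neq0$ the linear forms $\<U,\cdot\>$ and $\<X,\cdot\>$ are independent, and unique factorization yields $\mu_j$. The other two claims follow by taking $Z=X$.

(ii) The groups $SU(3)$, $G_2$ and $\Spin(7)$ are transitive on orthonormal $(n_j-5)$-frames. The stabilizer is $SU(2)$, acting in the standard way on a $4$-plane and trivially on its complement. Therefore non-zero elements of their Lie algebras have rank at least $4$, and two such elements which annihilate a common subspace of codimension $5$ have the same kernel.

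For $X\in K$ put $a_X=R(X,U)|_{V_j}$. By \eqref{RXU}, $a_X$ annihilates $\pi_j(T\cap\{X,U\}^\perp)$. If $d_j\geq n_j-1$, it has rank at most $3$ and vanishes. In the other case, suppose that $X\mapsto a_X$ is not zero, and choose independent $X,Y\in K$ with $a_X,a_Y\neq0$. Both annihilate $\pi_j(T\cap\{X,Y,U\}^\perp)$, which has codimension at most $5$. So they have the same kernel. This kernel contains $\pi_j(T\cap U^\perp)$, of codimension at most $3$, a contradiction. Thus all $a_X$ vanish, and the claim follows from \eqref{RXU}.
\end{proof}

The next proof is a version in codimension two of the contraction that gives the Ricci identity on a hypersurface in \cite[Sect.~3]{GN}.

\begin{lemma}\label{lemspin}
If $T$ lies in an exceptional factor $W$ with $\dim W\leq m+2$, then $B=0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lemC}, applied to $W^\perp$, gives $BT\subset W$. Write $B=\sum_a\<b_a,\cdot\>\nu_a$, where the at most two vectors $\nu_a$ form an orthonormal basis of $W\cap T^\perp$. Absent terms are read as zero, and we may assume $|b_1|\geq|b_2|$. There is a unit spinor $\varphi$ of $W$ annihilated by all $R(X,Y)$. For $X,Y\in T$, the mixed part of the $2$-form $R(X,Y)$ acts as $\sum_a(\<b_a,X\>Y-\<b_a,Y\>X)\cdot\nu_a$. Let $(e_i)$ be an orthonormal basis of $T$. By the Bianchi identity for $R^T$, the equation $\sum_ie_i\cdot R(e_i,X)\cdot\varphi=0$ takes the form
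\[
v\cdot\varphi+v'\cdot\nu_1\cdot\nu_2\cdot\varphi+\sum_a\big(b_a\cdot X+m\<b_a,X\>\big)\cdot\nu_a\cdot\varphi=0
\]
with $v,v'\in T$. Put $X=b_1$ and take the real part of the product with $\nu_1\cdot\varphi$. This gives
\[
(m-1)|b_1|^2=-\Re\<b_2\cdot b_1\cdot\nu_2\cdot\varphi,\nu_1\cdot\varphi\>\leq|b_1|^2 .
\]
Since $m\geq3$, we get $b_1=b_2=0$.
\end{proof}

\begin{prop}\label{propA}
Suppose that $V$ has an admissible splitting in which some null line is not orthogonal to $T$, the complex factors have $n_j<2m$, and the exceptional factors have $n_j\leq m+2$. Then $B=0$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lemC} to that null line. Then $L=\R U$, $T_U=T$ and $\dim K=m-1\geq2$. It suffices to show that $b=\pi_jB_U$ vanishes for every factor $V_j$ of the splitting.

If $\pi_j$ is not injective on $T$, then $bT\perp\pi_jT$ by Lemma~\ref{lemmu}(i), while $bT\subset\pi_jT$ by Lemma~\ref{lemC} for $V_j$. So $b=0$. If $\pi_j|_T$ is injective and $V_j$ is exceptional, Lemma~\ref{lemmu}(ii) applies.

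It remains to consider a complex factor with $\pi_j|_T$ injective. Extend $\pi_j$ and $b$ complex linearly to maps $T_\CC=T\otimes\CC\to V_j$, and extend the metric of $T$ bilinearly. Since $\dim_\CC V_j<m$, there is $z\in T_\CC\setminus\{0\}$ with $\pi_jz=0$. For every such $z$ and $X,Y\in T$, \eqref{codazzi} gives
\begin{equation}\label{eqz}
0=R(X,Y)\pi_jz=\pi_j\big(R^T(X,Y)z+\eps(X\wedge Y)z\big)+b(X\wedge Y)z .
\end{equation}
Hence $b$ maps the hyperplane $z^\perp$ into $\pi_jT_\CC$. If $\pi_j\colon T_\CC\to V_j$ is not onto, its kernel has dimension at least $2$ and these hyperplanes span $T_\CC$. In either case,
\begin{equation}\label{eqimage}
bT\subset\pi_jT_\CC .
\end{equation}

Let $(\cdot,\cdot)$ be the Hermitian product of $V_j$. For $X,Z\in T$, Lemma~\ref{lemmu}(i) allows us to write $(bX,\pi_jZ)=\mu_j\<X,Z\>+\ii t_X(Z)$ with $t_X$ real. Since $R(X,U)$ is skew-Hermitian on $V_j$, \eqref{RXU} gives $U\wedge t_X=X\wedge t_U$ for all $X\in K$. As $\dim K\geq2$, it follows that $t_U=cU$ and $t_X=-cX+\sigma(X)U$ for some $c\in\R$ and $\sigma\in K^*$. Taking products with $\pi_jz=0$ we find
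\[
(\mu_j+\ii c)\<U,\bar z\>=0,\qquad(\mu_j-\ii c)\<X,\bar z\>+\ii\sigma(X)\<U,\bar z\>=0\quad(X\in K).
\]
Since $z\neq0$, this forces $\mu_j=c=0$. If $\sigma=0$, then $b=0$ by \eqref{eqimage}.

Suppose that $\sigma\neq0$. Then $z\in K_\CC$. By \eqref{eqimage}, $b|_K=\sigma\otimes v$ for a non-zero vector $v$ orthogonal to $\pi_jK_\CC$. For $X,Y\in K$ we have $R^T(X,Y)K\subset K$ by \eqref{star}. So the product of \eqref{eqz} with $v$ gives $\sigma(X)\<Y,z\>=\sigma(Y)\<X,z\>$. Thus $z$ is a complex multiple of a real vector, contrary to the injectivity of $\pi_j|_T$.
\end{proof}

\begin{prop}\label{propB}
Suppose that $V$ has an admissible splitting and $\dim V-m\leq\kappa(m,0)$. Then $B=0$.
\end{prop}

\begin{proof}
We use induction on $\dim V-m\in\{0,1,2\}$, the value $0$ being trivial. Suppose that the splitting contains a null line. If it is orthogonal to $T$, we remove it and use the induction hypothesis. If not, Proposition~\ref{propA} applies.

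Suppose next that there is an exceptional factor $V_j$. By Lemma~\ref{lemspin} we may assume $T\not\subset V_j$. Apply Lemma~\ref{lemC} to $W=V_j^\perp$. Then $L\neq0$, and $K=T\cap V_j$ satisfies $d_j\geq\dim K\geq n_j-2\geq4$. On each $T_U$ we have $\pi B_U=0$ by Lemma~\ref{lemC} and $\pi_jB_U=0$ by Lemma~\ref{lemmu}(ii). Hence $B=0$.

Otherwise $V$ itself is a complex factor, with complex structure $J$. By parity, $T$ is then a hyperplane $\nu^\perp$ and $m\geq5$. Write $B=\beta\otimes\nu$. Given $X\in T\cap JT$, choose a unit vector $Y\in T\cap JT$ orthogonal to $X$ and $JX$. By \eqref{codazzi},
\begin{align*}
\beta(X)&=\<R(X,Y)Y,\nu\>=\<R(JX,JY)Y,\nu\>=0,\\
\beta(J\nu)&=\<R(J\nu,Y)Y,\nu\>=-\<R(\nu,JY)JY,J\nu\>=-\beta(J\nu).
\end{align*}
So $\beta=0$.
\end{proof}

\section{Proof of the main result: Theorem~\ref{main}(i)}\label{proof}

Since $1\leq k\leq\kappa(m,\alpha)$, we have $m\geq3$. We treat the three types of $\alpha$ in turn.

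\begin{proof}[Case 1: $\alpha=0$]
Lemma~\ref{berger}, applied to the stabilizer of $\CC\psi(x)$, gives an admissible splitting of $T_x\tM$. Proposition~\ref{propB} gives $B=0$.
\end{proof}

\begin{proof}[Case 2: $\alpha\in\ii\R\setminus\{0\}$]
Let $\xi=\operatorname{grad}|\psi|^2$. From \eqref{killing} we get $\<\xi,X\>=2\alpha\<X\cdot\psi,\psi\>$, and then $\widetilde\nabla_X\xi=-4\alpha^2|\psi|^2X$. So the zeros of $\xi$ are isolated, and one more differentiation shows that $\xi$ is null for $R$.

Let $\xi(x)\neq0$. Lemma~\ref{berger}, applied to the common stabilizer of $\xi(x)$ and $\CC\psi(x)$, gives an admissible splitting which contains $\R\xi$. Its other factors have dimension at most $n-1\leq m+2<2m$. If $\xi\not\perp T$, Proposition~\ref{propA} applies. If $\xi\perp T$, Proposition~\ref{propB} applies to $\xi^\perp$, because $k-1\leq\kappa(m,0)$. By continuity, $B=0$ everywhere.
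\end{proof}

\begin{proof}[Case 3: $\alpha\in\R\setminus\{0\}$]
We may assume that $\alpha=\pm\frac12$ and that $\tM$ is simply connected. The hypothesis says that
\begin{equation}\label{dims}
n\leq2m,\qquad\min(n,7)\leq m+2 .
\end{equation}
Regard $\tM$ as $\{r=1\}\subset\hM$. There the curvature tensor of the cone is $R$, extended so that $E=r\partial_r$ is null. Thus \eqref{codazzi} holds in $V=T_x\hM$ with the same $B$.

The holonomy algebra of $\hM$ preserves a line of spinors, and by the Ambrose--Singer theorem it is spanned by values of its curvature tensors. Lemma~\ref{berger} therefore splits $T\hM$ into parallel distributions $\widehat V_j$. Each is a line bundle, or has a parallel complex structure $J_j$, or has holonomy $G_2$ or $\Spin(7)$. Their ranks $\widehat n_j$ satisfy
\begin{equation}\label{sum}
\sum\widehat n_j=n+1\leq2m+1 .
\end{equation}
The component $E_j=\widehat\pi_jE$ satisfies $\widehat\nabla E_j=\widehat\pi_j$. So $E_j$ is null, and in the complex case so is $J_jE_j$. If $E_j(x)=0$, differentiating $\widehat R(\cdot,\cdot)E_j=0$ shows that all of $\widehat V_j$ is null at $x$, and we put $V_j=0$. Otherwise let $V_j$ be the orthogonal complement in $\widehat V_j$ of $E_j$, or of $E_j$ and $J_jE_j$ in the complex case. The stabilizers of a non-zero vector in $G_2$ and $\Spin(7)$ are $SU(3)$ and $G_2$. Hence the non-zero $V_j$, together with null lines, form an admissible splitting of $V$. Its complex factors have $n_j\leq n-1$, and its exceptional factors have $n_j=\widehat n_j-1\leq\min(n,7)$.\medskip

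Suppose that $B\neq0$ on a non-empty open set $O\subset M$. By \eqref{dims} and Proposition~\ref{propA}, all these null lines are normal to $O$. In the complex case the $1$-form $\<J_jE_j,\cdot\>$ therefore pulls back to zero on $O$, and so does its differential $2\<J_j\widehat\pi_j\cdot,\cdot\>$. Thus $\pi_jT$ is isotropic in $V_j$, and
\begin{equation}\label{isotropic}
2d_j\leq\widehat n_j-2\qquad\text{if $\widehat V_j$ is complex.}
\end{equation}
Fix $x\in O$ and call $j$ \emph{active} if $d_j>0$. By Lemma~\ref{lemC}, $B$ takes values in the sum of the active factors. Call an active $j$ \emph{thin} if $2d_j\leq\widehat n_j$, and \emph{thick} otherwise. Active indices have $\widehat n_j\geq4$. By \eqref{isotropic}, a thick factor is exceptional, and since $n_j\in\{6,7\}$ it has $d_j\geq n_j-2$. We show that $B=0$ at $x$ in each of three subcases, which is a contradiction.\medskip

\emph{(a) Only one index $j$ is active.} Then $T\subset V_j$. By \eqref{sum} and \eqref{isotropic} the factor $V_j$ is exceptional, and Lemma~\ref{lemspin} applies.\medskip

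\emph{(b) At least two indices are active, and one of them is thin.} Let $i$ be any thin index. By \eqref{sum}, $2m+1\geq\widehat n_i+4\geq2d_i+4$. So $K=T\cap V_i^\perp$ has dimension $m-d_i\geq2$. Apply Lemma~\ref{lemC} to $V_i$ and take an eigenvector $U$. For thick $j$ we have $\pi_jB_U=0$ on $T_U$ by Lemma~\ref{lemmu}(ii), so $\mu_j=0$. For $j=i$, and for factors orthogonal to $T$, Lemma~\ref{lemmu}(i) gives $\mu_j=0$. If $j\neq i$ is thin and $\mu_j\neq0$, then $d_j\geq\dim T_U=m-d_i+1$, so $\widehat n_i+\widehat n_j\geq2m+2$, contrary to \eqref{sum}. Hence $\eps=-\sum\mu_j=0$ for every $U$. It follows that $\pi_iB=0$, and that $\pi_jB=0$ for all thick $j$. Since $i$ was any thin index, $B=0$.\medskip

\emph{(c) At least two indices are active, and all of them are thick.} Then $m\geq7$ by \eqref{sum}. Choose an active $i$ with $d_i$ minimal. For another active $j$ we have $2d_i\leq n_i+n_j<2m$, so $K=T\cap V_i^\perp\neq0$. If $\dim K=1$, then every active $j$ has $d_j\geq m-1\geq6\geq n_j-1$. Thus, whatever $\dim K$ is, Lemma~\ref{lemmu}(ii) applies to all active factors. So $B_U=0$ on every $T_U$, and $B=0$.
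\end{proof}

\section{Sharpness of the main result: Theorem~\ref{main}(ii)}\label{examples}

\begin{example}\label{ex-conf}
The products $S^2\times\R$ and $S^2\times\mathrm H^2$, with curvatures $\pm1$, carry parallel $\Spinc$ spinors; these are the examples in \cite{GN}. The complete metric $dt^2+e^{2t}g_{S^2}$ on $\R\times S^2$ carries an imaginary $\Spinc$ Killing spinor. All three metrics are conformally flat and not Einstein. Choose a unit vector $\nu$ which is not an eigenvector of the Ricci tensor. The hyperplane normal to $\nu$ in a conformal chart is totally umbilical. Writing $H=h\nu$, the Codazzi equation gives $(m-1)dh=\widetilde{\mathrm{Ric}}(\nu,\cdot)|_{TM}\neq0$ at the chosen point.
\end{example}

In the other examples we write down the submanifold explicitly and obtain the ambient space from the Cartan--K\"ahler theorem. This method of embedding is due to Bryant \cite{Bry}; see \cite{Conti} for geometries with torsion.

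\subsection{Embedding of umbilical data}
Consider the following groups $G\subset SO(V)$ with equivariant maps $\Gamma\colon V\to\mathfrak{so}(V)$.
\begin{enumerate}[(1)]
\item $V=\CC^l$, $G=U(l)$ and $\Gamma=0$.
\item $V=\CC^l\oplus\R\xi$, $G=U(l)$ and $\Gamma(X)=\phi X\wedge\xi$, where $\phi=\ii\oplus0$.
\item $V=\R^6$ or $\R^7$, and $G=SU(3)$ or $G_2$ is the stabilizer of a real unit spinor $\psi$. Here $\Gamma(X)$ is the element of $\g^\perp$ which sends $\psi$ to $\frac12X\cdot\psi$.
\end{enumerate}
A Riemannian manifold is \emph{of type $(G,\Gamma)$} if it has a $G$-structure preserved by $\widetilde\nabla-\Gamma$. This means, respectively, that it is K\"ahler, Sasakian, or carries a real $\Spin$ Killing spinor with constant $\frac12$. Euclidean space or the round sphere is a model.

\emph{Umbilical data} consist of a Riemannian manifold $M$, a Euclidean bundle $N$ with a metric connection $\nabla^\perp$, a section $H$ of $N$, and a $G$-structure on $TM\oplus N$ preserved by $D-\Gamma$, where
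\[
D_XY=\nabla_XY+\<X,Y\>H,\qquad D_X\nu=\nabla^\perp_X\nu-\<H,\nu\>X .
\]
All these objects are assumed real analytic. For a complete flag $F_0\subset\dots\subset F_n=V$ put $\g_{j,p}=\{a\in\g: aF_j=0,\ aF_p\perp F_p\}$. Call the flag, and each of its members, \emph{regular} if
\begin{equation}\label{regular}
\sum_{0\leq j<p\leq n-1}\dim\g_{j,p}\leq\dim\mathcal K(\g).
\end{equation}
This is an open condition.

\begin{prop}\label{embed}
Given umbilical data and a point $x$ at which $T_xM$ is regular, a neighbourhood of $x$ embeds isometrically in a manifold of type $(G,\Gamma)$ as a totally umbilical submanifold with normal bundle $N$ and mean curvature vector $H$.
\end{prop}

\begin{proof}
On $\mathcal X=\R^n\times\mathrm{Iso}(\R^n,V)\times\mathrm{Hom}(\R^n,\g)$, with coordinates $(y,u,a)$, put $\theta=u\,dy$, $A=a\,dy$ and
\[
\Phi=d\theta+(A+\Gamma(\theta))\wedge\theta .
\]
Since $\Gamma$ is equivariant, $d\Phi$ is congruent modulo $\Phi$ to $\Psi=(dA+A\wedge A)\wedge\theta+Q(\theta)$, where $Q\in\Lambda^3V^*\otimes V$ is constant. The components of $\Phi$ and $\Psi$ generate a differential ideal. An $n$-dimensional integral manifold on which $\theta$ is a coframe is of type $(G,\Gamma)$, with Levi-Civita form $A+\Gamma(\theta)$.

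In a local $G$-frame, the inclusion $TM\to TM\oplus N$ and the connection $D-\Gamma$ are given by $1$-forms $\theta$ and $A$ on $M$, and these satisfy $\Phi=0$. Choose coordinates $M\subset\R^m\times\{0\}$ and complete the coefficient matrices analytically. Then a neighbourhood of $x$ becomes an integral manifold in $\mathcal X$. It suffices to extend it to an $n$-dimensional one as above, because the Levi-Civita connection of the extension induces $D$.

Let $(F_p)$ be a regular flag with $F_m=\theta(T_xM)$. Let $\mathcal V_p$ be the set of integral elements at $x$ which $\theta$ maps isomorphically onto $F_p$. They are graphs of linear maps into the space of vertical vectors $(\dot u,\dot a)$, whose dimension we call $v$. The equations defining $\mathcal V_p$ are affine. On an $n$-dimensional graph, $d\theta$ and $dA$ can take arbitrary values, and the model shows that $\Psi=0$ is solvable. Hence, at every point of $\mathcal X$, $\mathcal V_n$ is non-empty of codimension
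\[
c=\tbinom n2(n+\dim\g)-\dim\mathcal K(\g).
\]
The polar equations of an element of $\mathcal V_p$ have rank $c_p=np+\operatorname{rank}\delta_p$ on vertical vectors, where
\[
\delta_p\colon F_p^*\otimes\g\to\Lambda^2F_p^*\otimes V,\qquad(\delta_pf)(X,Y)=f(X)Y-f(Y)X .
\]
Let $\delta_pf=0$. On $F_p$ the form $\<f(X)Y,Z\>$ is symmetric in $X,Y$ and skew in $Y,Z$, so it vanishes. If moreover $f(F_j)=0$, then $f(F_{j+1})\subset\g_{j,p}$. Thus $\dim\ker\delta_p\leq\sum_{j<p}\dim\g_{j,p}$, and \eqref{regular} gives $\sum_{p<n}c_p\geq c$.

The non-empty fibres of the affine restriction map $\mathcal V_{p+1}\to\mathcal V_p$ have dimension $v-c_p$. Therefore
\[
nv-c=\dim\mathcal V_n\leq\sum_{p<n}(v-c_p)\leq nv-c .
\]
So $\sum c_p=c$ and all restriction maps are onto. In particular $T_xM$ belongs to a flag of integral elements over $(F_p)$. Cartan's test \cite[Thm.~III.1.11]{BCG} says that a flag is ordinary if the $n$-dimensional integral elements near it form a manifold whose codimension is the sum of the codimensions of its polar spaces. This is the case here. The Cartan--K\"ahler theorem \cite[Thm.~III.2.2]{BCG} extends an analytic integral manifold tangent to a proper member of an ordinary flag to one tangent to the next member. We apply it $n-m$ times.
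\end{proof}

\begin{lemma}\label{flags}
In case (1), every real subspace which spans $\CC^l$ over $\CC$ is regular. In case (2), so is every subspace which projects isomorphically onto such a subspace of $\CC^l$. In case (3), regular flags exist.
\end{lemma}

\begin{proof}
The spaces $\mathcal K(\mathfrak u(l))$, $\mathcal K(\su(3))$ and $\mathcal K(\g_2)$ have dimensions $\frac14l^2(l+1)^2$, $27$ and $77$, see \cite{Sal}. We regard elements of $\g$ as $2$-forms.

In case (1), $\g$ consists of the real $(1,1)$-forms, so \eqref{regular} is invariant under $GL(l,\CC)$. It suffices to treat the flag defined by the ordered basis $e_1,\dots,e_l,\ii e_l,\dots,\ii e_1$. For $j\geq l$ we have $\g_{j,p}=0$. Let $s=l-j>0$. For $1\leq t\leq s$ one has $\dim\g_{j,j+t}=s^2-\binom t2$ and $\dim\g_{j,l+t}=\binom{s-t+1}2$, and the remaining $\g_{j,p}$ vanish. These dimensions add up to $s^3$, and $\sum_{s\leq l}s^3=\frac14l^2(l+1)^2$. In case (2), lift such a flag to a hyperplane transverse to $\xi$.

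In case (3), the non-zero pointwise stabilizers of the $F_j$ are $\g_2$, $\su(3)$ and $\su(2)$, acting on $F_j^\perp=\R^7,\R^6,\R^5$. Each restricts injectively to any hyperplane, since its non-zero elements have rank at least $4$. Each restricts \emph{onto} the $2$-forms of a generic subspace $\{\nu_1,\nu_2\}^\perp$ of codimension two. For $\su(2)$ this follows from injectivity on a hyperplane of $\R^4$. The other two algebras are the kernels of the cross product on $\Lambda^2\R^7$ and $\Lambda^2\R^6$. The forms $\nu_1\wedge X+\nu_2\wedge Y$ make up a space of dimension $11$ or $9$. The cross product maps it onto $\R^7$, provided in the second case that $\nu_1,\nu_2$ are independent over $\CC$. So the restriction has a kernel of dimension $4$ or $2$, and is onto. For a generic flag the sums over $p$ are therefore
\[
14+13+11+8+4=50,\qquad8+7+5+2=22,\qquad3+2=5 .
\]
The totals are $77$ for $G_2$ and $27$ for $SU(3)$.
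\end{proof}

\subsection{The examples}
In each example below $|H|^2$ is analytic and non-constant, hence non-constant on every open set. We write $e^a$ for the coframe dual to an orthonormal frame $e_a$.

\begin{example}[K\"ahler; $k=2$ for even $m\geq4$, and $k=3$ for odd $m\geq5$]\label{ex-kahler}
Write the metric of the unit sphere $S^{2q+1}$, $q\geq1$, as $g_0+\eta^2$, where $\eta$ is the contact form and $d\eta=2g_0(J_0\cdot,\cdot)$. Let $h(s)$ be positive, analytic and non-constant on $(0,\frac\pi2)$. On $M=(0,\frac\pi2)\times S^{2q+1}\times\R$ take
\begin{gather*}
g=(e^0)^2+(e^1)^2+(e^2)^2+\sin^2\!s\;g_0,\\
e^0=h^{-1}ds,\qquad e^1=h\sin s\;\eta,\qquad e^2=\cos s\;dy .
\end{gather*}
Metrics of this shape occur in the study of closed conformal Killing forms \cite{HOY}. Let $N$ have an orthonormal frame $\nu_1,\nu_2,\nu_3$, and set $H=h\nu_1$ and
\[
\<\nabla^\perp\nu_1,\nu_2\>=-h'e^1,\qquad\<\nabla^\perp\nu_2,\nu_3\>=-h\,dy,\qquad\<\nabla^\perp\nu_1,\nu_3\>=0 .
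\]
Put $f_1=\cos s\,e_0-\sin s\,\nu_1$ and $f_2=\sin s\,e_0+\cos s\,\nu_1$. Define $J=J_0$ on the contact distribution $\mathcal H$ of the sphere, and $Jf_1=e_1$, $Jf_2=\nu_2$, $Je_2=\nu_3$.

We check that $DJ=0$. The connection induced on $\mathcal H$ preserves $J_0$. The part of $D_X$ which maps $\mathcal H^\perp$ to $\mathcal H$ vanishes for $X\perp\mathcal H$. For $X\in\mathcal H$ it sends $f_1$ to $\frac h{\sin s}X$ and $e_1$ to $\frac h{\sin s}J_0X$, and it annihilates $f_2,\nu_2,e_2,\nu_3$. Next,
\begin{gather*}
\<De_0,e_1\>=(h'+h\cot s)e^1,\qquad\<De_0,e_2\>=-h\tan s\;e^2,\\
\<De_1,e_2\>=0,\qquad\<De_a,\nu_1\>=he^a .
\end{gather*}
So the only non-zero connection forms linking two of the three complex lines in $\mathcal H^\perp$ are
\[
\<Df_1,\nu_2\>=-\<De_1,f_2\>=h'\sin s\;e^1,\qquad\<Df_2,e_2\>=\<D\nu_2,\nu_3\>=-h\,dy .
\]
Hence $DJ=0$. Since $TM$ spans $TM\oplus N$ over $\CC$, Proposition~\ref{embed} applies, with $(m,k)=(2q+3,3)$. Omitting $y$, $e_2$ and $\nu_3$ gives $(m,k)=(2q+2,2)$.
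\end{example}

\begin{example}[Sasakian; $k=m+1$]\label{ex-sasaki}
In case (2), add a unit section $E$ to $TM\oplus N$, and put $\widehat D_XE=X$ and $\widehat D_Xw=D_Xw-\<X,w\>E$. As for the cone over a Sasakian manifold, the required $U(l)$-structure amounts to a $\widehat D$-parallel orthogonal complex structure $J$, with $\xi=JE$.

Let $M$ be the flat open unit ball in $\R^m$, and put $\rho=\sqrt{1-|x|^2}$ and $h=(\ii-1)/\rho$. On the trivial bundle $\CC^m\oplus\CC\supset\R^m=TM$ define the unitary connection
\[
\widehat D_X(v,w)=\big(X(v)-\bar hwX,\ X(w)+h\<X,v\>+\ii X(\log\rho)w\big),
\]
with $\<\cdot,\cdot\>$ bilinear. The unit section $E=(-\ii x,\rho)$ is normal to $TM$, and substitution gives $\widehat D_XE=X$. Also $\widehat D_XY=\nabla_XY+\<X,Y\>(0,h)$ for tangent fields. So we have umbilical data with $N=(TM\oplus\R E)^\perp$ and $H=(0,h)+E$. Here $|H|^2=2\rho^{-2}-1$. Since $E\notin\CC^m$, the projection of $TM$ spans $\{E,JE\}^\perp$ over $\CC$, and Proposition~\ref{embed} applies.
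\end{example}

In the last two examples, $s\in(0,\pi)$ is related to a function $\tau$ by $\tau=\log\tan\frac s2$, so that $ds=\sin s\,d\tau$.

\begin{example}[Sasakian; $(m,k)=(2,1)$]\label{ex-21}
On $\R^2$ take $\tau=\frac12x^2-y$, $e^1=\sin s\,dx$, $e^2=\sin s\,dy$ and $H=x\nu$. Then $ds=xe^1-e^2$ and $\<\nabla e_1,e_2\>=\cot s\,(e^1+xe^2)$. The unit section $\xi=\sin s\,e_1+\cos s\,\nu$ satisfies
\[
D\xi=\cos s\,(e^1\otimes e_2-e^2\otimes e_1)+\sin s\;e^2\otimes\nu ,
\]
that is, $D_X\xi=\xi\times X$. These are umbilical data in case (2), with $\phi X=\xi\times X$. The tangent plane is regular wherever $\cos s\neq0$.
\end{example}

\begin{example}[Real Killing spinors; $(m,k)=(4,3)$ and $(3,3)$]\label{ex-spin}
Use orthonormal frames to identify $N$ with $\Im\HH$, and $TM$ with $\HH$ for $m=4$ or with $\Im\HH$ for $m=3$. Let $\theta$ be the quaternion-valued coframe. Real spinors are pairs of quaternions, with
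\[
X\cdot(p,q)=(Xq,-\bar Xp),\qquad\nu\cdot(p,q)=(p\nu,-q\nu).
\]
Write $\nabla Y=dY+A_+Y-YA_-$ and $\nabla^\perp\nu=d\nu+[A_\perp,\nu]$ with $\Im\HH$-valued $1$-forms, where $A_+=A_-$ if $m=3$. By the spinorial Gauss formula, $D_X=\nabla_X+\frac12X\cdot H\cdot$ on spinors. So the required equation $D_X\psi=\frac12X\cdot\psi$ for $\psi=(p,q)$ reads
\[
dp+A_+p-pA_\perp=\tfrac12\theta q(1+H),\qquad dq+A_-q-qA_\perp=-\tfrac12\bar\theta p(1-H).
\]
Take $p=\mu\sin\frac s2$ and $q=\bar\mu\cos\frac s2$, where $\mu=e^{\qi x/2}$ for a function $x$. Split $\bar\mu\theta\bar\mu=\Theta_0+\Theta$ into real and imaginary parts. Multiply the two equations on the left by $p^{-1}$ and $q^{-1}$. Their real parts both reduce to
\begin{equation}\label{q1}
ds=\Theta_0-\<\Theta,H\>.
\end{equation}
The imaginary part of the first equation serves as the definition of $A_\perp$. The difference of the imaginary parts is
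\begin{equation}\label{q2}
\qi\,dx+\bar\mu A_+\mu-\mu A_-\bar\mu=\cot s\,(\Theta+\Theta_0H)+\frac{\Theta\times H}{\sin s}.
\end{equation}
It remains to solve \eqref{q1} and \eqref{q2}. We take $\theta=e^u\sigma$, where the first component $\sigma_a$ of the coframe $\sigma$ is dual to a unit Killing field $\partial_\tau$ of the metric $|\sigma|^2$. If $(e_b')$ is the frame dual to $\sigma$ and $du=\sum u_b\sigma_b$, then for this index $a$
\begin{equation}\label{conf}
\<\nabla e_a,e_b\>=\tfrac12d\sigma_a(\cdot,e_b')+u_a\sigma_b-u_b\sigma_a .
\end{equation}

\emph{Dimension $m=4$.} The $1$-form
\[
\beta=\cos2y_3\,dy_1+(\sin2y_3+\cos2y_1)\,dy_2+\sin2y_1\,dy_3
\]
on $\R^3$ satisfies $d\beta=-2*\beta$. On $\R\times\R^3$ take $x=0$, $e^u=\sin s$ and
\[
\sigma_0=d\tau+\beta,\qquad\Im\sigma=\qi\,dy_1+\qj\,dy_2+\qk\,dy_3,\qquad H=\beta_1\qi+\beta_2\qj+\beta_3\qk .
\]
Then \eqref{q1} holds. The left side of \eqref{q2} is $\nabla e_0$. By \eqref{conf}, both sides equal $\cos s\,(\Im\sigma+\sigma_0H)+\Im\sigma\times H$. Here $|H|^2=2+2\sin2y_3\cos2y_1$.\medskip

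\emph{Dimension $m=3$.} In coordinates $(\tau,x,y)\in\R\times(0,\pi)\times\R$ take $e^u=\sin s\sin x$ and
\[
\sigma_1=d\tau+\sigma_2,\qquad\sigma_2=\sin^2\!x\,dy,\qquad\sigma_3=-dx,\qquad H=\frac{\qj-\qi\cos x}{\sin x}.
\]
Then $\Theta_0=e^u\sin x\,\sigma_1$ and $\Theta=e^u(\cos x\,\sigma_1\qi+\sigma_2\qj+\sigma_3\qk)$, and \eqref{q1} holds. The left side of \eqref{q2} is $\qi\,dx+\sin x\,\nabla e_1$. We have $d\sigma_1=2\cot x\,\sigma_2\wedge\sigma_3$ and $du=\cos s\,(\sigma_1-\sigma_2)-\cot x\,\sigma_3$. By \eqref{conf}, both sides of \eqref{q2} equal
\[
-\sigma_3\qi+\big(\cos s\sin x\,(\sigma_1+\sigma_2)-\cos x\,\sigma_3\big)\qj+\big(\cos s\sin x\,\sigma_3+\cos x\,(\sigma_1+\sigma_2)\big)\qk .
\]
Here $|H|^2=(1+\cos^2x)/\sin^2x$.\medskip

In both dimensions we still need a point with regular tangent space. By Lemma~\ref{flags}, the unit spinors for which the fixed subspace $\R^m\subset\R^{m+3}$ is regular form a non-empty open set. It is invariant under $\Spin(m)\times\Spin(3)$, which acts by $(p,q)\mapsto(ap\bar c,bq\bar c)$ with unit quaternions $a,b,c$, where $a=b$ if $m=3$. The orbits of the values of $\psi$ contain all unit spinors with $p,q\neq0$ and $pq^{-1}\notin\R$. They are therefore dense, and Proposition~\ref{embed} applies at some point.
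\end{example}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
For $\alpha=0$, Examples~\ref{ex-conf} and \ref{ex-kahler} cover $k=\kappa(m,0)+1$. Products with $\R$ give all larger $k$.

Let $M\subset(\tM,\widetilde g)$ be an example for $\alpha=0$. Inside the slice $\{t=0\}$ of $dt^2+e^{2t}\widetilde g$ it remains totally umbilical, and both the codimension and $|H|^2$ increase by one. Together with the third metric of Example~\ref{ex-conf}, this covers imaginary $\alpha$.

For real $\alpha\neq0$, Examples~\ref{ex-sasaki}--\ref{ex-spin} cover $k=\kappa(m,\alpha)+1$. The metric $dt^2+\cos^2\!t\;\widetilde g$, $|t|<\frac\pi2$, has cone $\R\times\hM$, so it again carries a real Killing spinor. It contains $\tM$ as a totally geodesic hypersurface. Iterating gives all larger $k$.
\end{proof}

\section{Extrinsic spheres in Sasakian manifolds}\label{spheres}

\begin{proof}[Proof of Theorem~\ref{sasaki}]
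The cone $\hM$ is K\"ahler. In Case~3 of Section~\ref{proof} we may therefore work with the single complex distribution $T\hM$. The second inequality of \eqref{dims} was used only for exceptional factors, and the first one is $m>l$. Hence $\nabla^\perp H=0$.

Put $\lambda=1+|H|^2$ and $E'=(E-H)/\lambda$. Along $M$ we have
\[
\widehat\nabla_XE'=X,\qquad\widehat\nabla_XY=\nabla_XY-\lambda g(X,Y)E' .
\]
So $TM\oplus\R E'$ is a parallel subbundle. With its metric multiplied by $\lambda$, it is isomorphic, as a bundle with connection, to the tangent bundle of the cone over $(M,\lambda g)$ along $\{r=1\}$. The K\"ahler form of $\hM$ restricts to a parallel form on it, which is non-zero because $m+1>l+1$. By radial parallel transport, the cone over $(M,\lambda g)$ carries a non-zero parallel $2$-form. By Gallot's theorem \cite{Gal}, the cone over a complete manifold is flat or has irreducible holonomy. In the first case $\lambda g$ has constant curvature $1$. In the second case a multiple of the $2$-form is a K\"ahler form, so $\lambda g$ is Sasakian.

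Examples~\ref{ex-sasaki} and \ref{ex-21} give local counterexamples for $m=l$ and $(m,l)=(2,1)$. A Sasakian germ is determined by its transverse K\"ahler metric, which in suitable coordinates has a potential $|z|^2+O(|z|^3)$. Cutting off the difference from the Fubini--Study potential in a small ball gives a K\"ahler metric on $\CC P^l$, in the Fubini--Study class, with the same germ. The corresponding Sasakian metric on the Hopf bundle $S^{2l+1}$ contains an open piece of the counterexample.
\end{proof}

The same cut-off places pieces of Example~\ref{ex-kahler} in K\"ahler metrics on complex projective spaces. We do not know whether the submanifolds of Example~\ref{ex-spin} occur in complete manifolds with Killing spinors.

\end{document}
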